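\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainthmm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\sm{\setminus}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ee{\mathbf{e}}
\def\mcA{\mathcal{A}}
\def\mcQ{\mathcal{Q}}
\def\mcS{\mathcal{S}}
\def\umcQ{\underline{\mcQ}}
\def\umcS{\underline{\mcS}}
\def\uX{\underline{X}}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\rk}{rk}
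\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\crem}{crem}

\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{Primary: 14C15, 14M25. Secondary: 05B35, 52B40.}
\keywords{Tautological Chern classes, nef cone, Minkowski weights, fundamental circuits, permutohedral variety, stellahedral variety.}

\title{A Short Proof of the Extremality of Tautological Classes of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stastny proved that the intermediate tautological Chern classes of a matroid are extremal in the nef cones of the permutohedral variety exactly when the matroid is connected up to loops and coloops. We give a short proof, which sorts ordered set partitions along one fixed basis. It treats both implications at once, uses no induction on the matroid, and determines the smallest face containing these classes for every matroid. The stellahedral version of the theorem follows from one more local computation.
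\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

The nef cones $\Nef^k(\uX_E)$ of the permutohedral variety of a finite set $E$ are cut out by explicit linear inequalities, but their extremal rays are far from being classified. Matroids are a source of such rays. To a matroid $M$ on $E$, Berget, Eur, Spink and Tseng \cite{BEST} attach the \textit{tautological Chern classes} $c_k(\umcQ_M)$ and $c_k(\umcS_M^\vee)$, which lie in $\Nef^k(\uX_E)$. Two older results can be read as statements about the first and the last of the classes $c_k(\umcQ_M)$:
\begin{itemize}
    \item The divisor $c_1(\umcQ_M)$ corresponds to the rank function of $M$. By a theorem of Nguyen \cite[Thm.~2.1.5]{Nguyen} on submodular functions, its extremality is governed by the connectedness of $M$.
    \item If $M$ is loopless and $k$ is its corank $\crk(M)$, then $c_k(\umcQ_M)$ is the Bergman class. This class is always extremal, see Huh \cite{Huh} and, in the language of tropical cycles, Fran\c{c}ois and Rau \cite[Lem.~2.4]{FR}.
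\end{itemize}
The degrees in between were settled by Stastny. We call $M$ \textit{connected up to loops and coloops} if at most one of its connected components has more than one element.

\begin{mainthm}[{\cite[Thm.~1]{Stastny}}] \label{thm:main_intro}
Suppose that the matroid $M$ on $E$ has $l$ loops and $l'$ coloops, and let $1\leq k<\crk(M)-l$ and $1\leq k'<\rk(M)-l'$. Then these conditions are equivalent:
\begin{enumerate}
    \item $M$ is connected up to loops and coloops,
    \item $c_k(\umcQ_M)$ spans an extremal ray of $\Nef^k(\uX_E)$,
    \item $c_{k'}(\umcS_M^\vee)$ spans an extremal ray of $\Nef^{k'}(\uX_E)$.
\end{enumerate}
\end{mainthm}

The only earlier proof we know of is the one in \cite{Stastny}. It first removes loops and coloops by studying pullbacks between permutohedral varieties. Necessity of connectedness is then derived from the Whitney sum formula and the fan displacement rule. For sufficiency, a local computation shows that every Minkowski weight on the support of $c_k(\umcQ_M)$ is invariant under certain moves. The main work is to show that these moves connect the whole support. This is done by a deletion--contraction induction, which rests on five lemmas about flags and on a result of Wu about contractible elements, see \cite[Lem.~3.14--3.18, Prop.~3.19]{Stastny}.

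We keep Stastny's local computation, which we reprove, and replace the global arguments. The point is to work with a single basis $B$ of $M$. Sorting along $B$ reduces every cone of the support to a normal form that depends only on a $k$-subset of $E\sm B$. One further move exchanges two elements whose fundamental circuits meet. It follows that the only invariant of a cone is the way its $k$-subset is distributed among the components of $M$. Both implications can be read off from this, and loops and coloops need no separate treatment. As a by-product, the smallest face of $\Nef^k(\uX_E)$ containing $c_k(\umcQ_M)$ is always simplicial, with one ray for each distribution (Corollary~\ref{cor:face}).

Besides standard facts on toric varieties and matroids, the proof uses two formulas from \cite{BEST}, which are also the starting point of \cite{Stastny}. They are stated in Proposition~\ref{prop:BEST}. No result of \cite{Stastny} and neither of the two extremality results listed above is assumed.

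In Section~\ref{sec:stella} we recover Stastny's second theorem as well. It concerns the augmented classes $c_k(\mcQ_M)$ of Eur, Huh and Larson \cite{EHL} on the stellahedral variety $X_E$.

\begin{mainthm}[{\cite[Thm.~2]{Stastny}}]
For loopless $M$, one may add to Theorem~\ref{thm:main_intro} the equivalent condition
\begin{enumerate}[start=4]
    \item $c_k(\mcQ_M)$ spans an extremal ray of $\Nef^k(X_E)$.
\end{enumerate}
\end{mainthm}

\section{Preliminaries} \label{sec:preliminaries}

Throughout, $E$ is a non-empty finite set, $0\leq k<|E|$, and Chow groups have rational coefficients. We write $\ee_S\in\QQ^E$ for the indicator vector of $S\subset E$, and we abbreviate $S\cup\{e\}$ and $S\sm\{e\}$ to $S+e$ and $S-e$.

\subsection*{Nef cones}
Let $\Sigma$ be a smooth complete fan. A function $w$ from its cones of codimension $k$ to $\QQ$ is \textit{balanced}, or a \textit{Minkowski weight}, if
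\[
    \sum_{\sigma\supset\tau}w(\sigma)\,u_{\sigma/\tau}\in\Span(\tau)
\]
for each cone $\tau$ of codimension $k+1$. Here $u_{\sigma/\tau}$ is the primitive vector on the ray of $\sigma$ outside $\tau$. Sending $\xi$ to the function $\sigma\mapsto\int\xi\cdot[V(\sigma)]$ identifies $\CH^k(X_\Sigma)$ with the space of Minkowski weights \cite{FS}, and it identifies $\Nef^k(X_\Sigma)$ with the cone of non-negative ones \cite{FMSS}. The smallest face of this cone containing a given element $\Delta$ is
\begin{equation} \label{eq:face}
    \{w\geq0\mid w\text{ is balanced and }\supp(w)\subset\supp(\Delta)\}.
\end{equation}
Indeed, this set is a face, and each $w$ in it satisfies $\Delta-\varepsilon w\geq0$ for small $\varepsilon>0$.

\subsection*{The permutohedral variety}
An \textit{ordered partition} of $E$ is a sequence $\pi=(A_1,\dots,A_m)$ of disjoint non-empty sets, its \textit{blocks}, with union $E$. We always put $F_i=A_1\cup\dots\cup A_i$. The vectors $\ee_{F_1},\dots,\ee_{F_{m-1}}$ generate a cone of codimension $|E|-m$ in $\RR^E/\RR\ee_E$, which we identify with $\pi$. These cones form a smooth complete fan, whose toric variety is the \textit{permutohedral variety} $\uX_E$.

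Modulo the span of $\pi$, the rational ambient space becomes $\bigoplus_i\QQ^{A_i}/\QQ\ee_{A_i}$. A cone having $\pi$ as a facet arises by \textit{splitting} a block $A$ into two consecutive blocks $(X,Y)$, and its new ray generator has image $\ee_X$. So $w$ is balanced if and only if
\begin{equation} \label{eq:balancing}
    \sum_{(X,Y)\text{ splitting of }A}w(\alpha,X,Y,\beta)\,\ee_X\in\QQ\ee_A
\end{equation}
for all ordered partitions $(\alpha,A,\beta)$ with $|E|-k-1$ blocks. Here $\alpha$ and $\beta$ stand for possibly empty sequences of blocks.

\section{Statement and proof of the main result} \label{sec:main}

\subsection*{Tautological classes of matroids}
Our matroid terminology is that of \cite{Oxley}. Let $M$ be a matroid of rank $r$ on $E$ with $l$ loops.

\begin{definition}
An ordered partition $(A_1,\dots,A_m)$ is \textit{admissible} for $M$ if each of its \textit{minors} $(M/F_{i-1})|A_i$ is either a single loop or loopless of rank one. We write $\mcA^k$ for the set of admissible partitions with $|E|-k$ blocks.
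\end{definition}

The ranks of the first $i$ minors add up to $\rk(F_i)$. Hence an admissible partition satisfies $\rk(F_i)\leq i$, and exactly $r$ of its minors have rank one. For our purposes, the following formulas can serve as the definition of the tautological Chern classes.

\begin{proposition}[{\cite[Prop.~7.4 and Prop.~5.11]{BEST}}] \label{prop:BEST}
The Minkowski weight of $c_k(\umcQ_M)$ is the indicator function of $\mcA^k$. Moreover, $c_k(\umcS_M^\vee)=\crem^*c_k(\umcQ_{M^*})$, where $M^*$ is the dual matroid and $\crem$ is the automorphism of $\uX_E$ given by $x\mapsto-x$ on its fan.
\end{proposition}

\subsection*{Proof of the main result}
We prove the two equivalences of the theorem separately.

\begin{mainthmm} \label{thm:main}
For $1\leq k<\crk(M)-l$, the class $c_k(\umcQ_M)$ spans an extremal ray of $\Nef^k(\uX_E)$ if and only if $M$ is connected up to loops and coloops. The same holds for $c_{k'}(\umcS_M^\vee)$ in $\Nef^{k'}(\uX_E)$ if $M$ has $l'$ coloops and $1\leq k'<\rk(M)-l'$.
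\end{mainthmm}

The proof is organized around the following relation, which is that of \cite[Def.~3.12]{Stastny}.

\begin{definition}
A \textit{move} replaces an admissible partition $(\alpha,X,Y,\beta)$ by an admissible partition $(\alpha,X',Y',\beta)$. Two elements of $\mcA^k$ are \textit{equivalent} if a sequence of moves leads from one to the other.
\end{definition}

There are two steps:
\begin{enumerate}[label=(\Roman*)]
    \item The equivalence classes index the rays of the smallest face containing $c_k(\umcQ_M)$.
    \item The equivalence classes can be listed by sorting along a basis.
\end{enumerate}

\subsection*{Part I}
This part is the local computation of \cite[Lem.~3.10, Prop.~3.13]{Stastny}. We add the observation that invariance under moves is also sufficient for balancing.

\begin{lemma} \label{lem:moves}
Let $(\alpha,X,Y,\beta)$ be admissible. Let $F$ be the union of the blocks in $\alpha$, and put $A=X\cup Y$ and $N=(M/F)|A$. The splittings $(X',Y')$ of $A$ for which $(\alpha,X',Y',\beta)$ is admissible are
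\begin{enumerate}[label=(\alph*)]
    \item $(X,Y)$ and $(Y,X)$, if $N$ has a loop,
    \item the pairs $(A-e,\{e\})$ with $e\in A$, if $N$ is loopless of rank one,
    \item the pairs $(P,A\sm P)$ with $P$ a parallel class of $N$, if $N$ is loopless of rank two.
\end{enumerate}
One of these cases applies. In each of them, any given element of $Y$ can be brought into the preceding block by a move.
\end{lemma}

\begin{proof}
The minors belonging to $\alpha$ and $\beta$ do not depend on the splitting, so only $N|X'$ and $N/X'$ matter. The cases are exhaustive since $\rk(N)=\rk(N|X)+\rk(N/X)\leq2$.

A loop $e$ of $N$ must form a block by itself. Both orders of $\{e\}$ and $A-e$ give the same two minors, as $N/e=N\sm e$. This proves (a). In case (b), the minor $N|X'$ is always loopless of rank one and $N/X'$ has rank zero, so the condition is $|Y'|=1$. In case (c), both minors have to be loopless of rank one, which says that $X'$ is a flat of rank one. The last claim is visible from the list.
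\end{proof}

\begin{proposition} \label{prop:local}
A function supported in $\mcA^k$ is balanced if and only if it is constant on equivalence classes. Hence the smallest face of $\Nef^k(\uX_E)$ containing $c_k(\umcQ_M)$ is simplicial, and its rays are spanned by the indicator functions of the classes.
\end{proposition}

\begin{proof}
Condition \eqref{eq:balancing} is empty if no splitting of $A$ is admissible. Otherwise, consider the admissible splittings $(X',Y')$ in Lemma~\ref{lem:moves}. In cases (a) and (c) the sets $X'$ partition $A$. In case (b) the sets $Y'$ do, and $\ee_{X'}\equiv-\ee_{Y'}$ modulo $\ee_A$. A linear combination of the indicator vectors of a partition of $A$ lies in $\QQ\ee_A$ exactly when all its coefficients agree. Thus \eqref{eq:balancing} says that the function takes one value on all admissible splittings of $A$. The second claim follows from \eqref{eq:face} and Proposition~\ref{prop:BEST}.
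\end{proof}

\subsection*{Part II}
Fix a basis $B$ of $M$ and let $D$ be the set of non-loops outside $B$, so that $|D|=\crk(M)-l$. We call $\pi\in\mcA^k$ \textit{standard} if $B\subset F_r$. In this case the first $r$ minors are loopless of rank one and all later ones are single loops. Therefore
\[
    F_r=B\cup K(\pi)\quad\text{for a subset }K(\pi)\subset D,
\]
and counting blocks gives $|K(\pi)|=k$. By Lemma~\ref{lem:moves}(a), moves permute the singletons after the $r$-th block arbitrarily.

Conversely, let $K$ be a $k$-subset of $D$. Choose an ordering $b_1,\dots,b_r$ of $B$ and put $G_i=\cl(\{b_1,\dots,b_i\})$ for $0\leq i\leq r$. Let $\pi_K$ consist of the blocks
\[
    A_i=(B\cup K)\cap(G_i\sm G_{i-1}),\qquad i=1,\dots,r,
\]
followed by the remaining elements of $E$ as singletons, in any order. Since $\cl(F_i)=G_i$ for $i\leq r$, this partition is admissible. It is standard with $K(\pi_K)=K$.

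The next lemma iterates the operation of pushing an element forward, which also appears in \cite[Lem.~3.14]{Stastny}. For Bergman fans, it is the familiar straightening of maximal chains of flats that underlies lexicographic shellings, compare \cite{Bjorner}.

\begin{lemma}[Sorting] \label{lem:sorting}
Every $\pi\in\mcA^k$ is equivalent to some $\pi_K$. If $\pi$ is standard, one can take $K=K(\pi)$. In particular, the class $[K]$ of $\pi_K$ does not depend on the ordering of $B$.
\end{lemma}

\begin{proof}
Let $1\leq i\leq r$ and suppose that $b_j\in A_j$ for all $j<i$. As $\rk(F_{i-1})\leq i-1$, the element $b_i$ lies in a block $A_p$ with $p\geq i$. If $p>i$, a move at $(A_{p-1},A_p)$ brings it into the preceding block. By repeating this we achieve $b_i\in A_i$ without changing $A_1,\dots,A_{i-1}$.

After doing so for $i=1,\dots,r$, we have a standard partition with $\cl(F_i)=G_i$ for $i\leq r$. Its first $r$ minors are loopless, so $A_i\subset G_i\sm G_{i-1}$ for $i\leq r$. It is therefore of the form $\pi_K$. If $\pi$ was standard, all moves took place among the first $r$ blocks, so $F_r$ has not changed.
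\end{proof}

For $e\in D$, the \textit{fundamental circuit} of $e$ is the unique circuit in $B+e$. It contains $b\in B$ if and only if $e\notin\cl(B-b)$. Let $\Gamma$ be the graph on $D$ in which two elements are adjacent if their fundamental circuits meet. The freedom to reorder $B$ now gives the key step.

\begin{lemma}[Exchange] \label{lem:exchange}
If $e\in K$ and $f\in D\sm K$ are adjacent in $\Gamma$, then $[K]=[K-e+f]$.
\end{lemma}

\begin{proof}
Order $B$ so that $b_r$ lies in both fundamental circuits, and take $\{f\}$ as block number $r+1$ of $\pi_K$. Then $e,f\notin G_{r-1}$. Hence $e\in A_r$, and $(M/F_{r-1})|(A_r+f)$ is loopless of rank one. By Lemma~\ref{lem:moves}(b), there is a move replacing $(A_r,\{f\})$ by $(A_r-e+f,\{e\})$. The result is standard and lies in $[K-e+f]$ by Lemma~\ref{lem:sorting}.
\end{proof}

It is classical that fundamental circuits detect connectivity, see \cite{Krogdahl}. We include the argument.

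\begin{lemma} \label{lem:graph}
For every component $C$ of $M$, any two elements of $D\cap C$ are joined by a path of $\Gamma$ inside $D\cap C$.
\end{lemma}

\begin{proof}
Let $U\subset D$ be a component of $\Gamma$ and let $W$ be the union of the fundamental circuits of its elements. Every circuit lies in one component of $M$, so $W$ lies in one component $C$. The set $W$ is spanned by $B\cap W$. Its complement is spanned by $B\sm W$, because the fundamental circuits of the elements of $D\sm U$ avoid $W$. So $\rk(W)+\rk(E\sm W)=r$, that is, $W$ is a union of components of $M$. Thus $W=C$ and $U=D\cap C$.
\end{proof}

Elements that are parallel in a minor of $M$ lie in a common circuit of $M$. Hence each block of an admissible partition $\pi$ lies in a single component of $M$. The \textit{type} of $\pi$ is the family of integers
\[
    t_C(\pi)=|C|-\#\{\text{blocks of $\pi$ contained in }C\},
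\]
indexed by the components $C$ of $M$. Each block of $\pi_K$ has exactly one element outside $K$, so
\begin{equation} \label{eq:type}
    t_C(\pi_K)=|K\cap C|.
\end{equation}

\begin{proposition} \label{prop:classes}
Two elements of $\mcA^k$ are equivalent if and only if they have the same type.
\end{proposition}

\begin{proof}
Consider a move replacing $(X,Y)$ by $(X',Y')$. Either all four sets lie in one component, or $X\cup Y$ meets two components and $\{X,Y\}=\{X',Y'\}$. In both cases the type is preserved.

For the converse, by Lemma~\ref{lem:sorting} and \eqref{eq:type} it suffices to show that $[K]$ depends only on the numbers $|K\cap C|$. By Lemma~\ref{lem:exchange}, the map $K\mapsto[K]$ is invariant under the transposition $(e\,f)$ for every edge $ef$ of $\Gamma$. The transpositions along the edges of a connected graph generate the symmetric group on its vertices. So by Lemma~\ref{lem:graph} the map is invariant under all permutations of each set $D\cap C$, as required.
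\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $1\leq k<|D|$. By Propositions~\ref{prop:local} and~\ref{prop:classes}, the class $c_k(\umcQ_M)$ spans an extremal ray if and only if exactly one type occurs in $\mcA^k$. By Lemma~\ref{lem:sorting} and \eqref{eq:type}, the types that occur are the families $(|K\cap C|)_C$ for the $k$-subsets $K$ of $D$.

The components meeting $D$ are those with more than one element. If there is only one of them, there is only one type. Otherwise, take $e,f\in D$ in different components. As $1\leq k<|D|$, some $k$-subset $K\subset D$ contains $e$ but not $f$, and then $K$ and $K-e+f$ give different types. This proves the first claim.

The dual $M^*$ has the same components as $M$, corank $\rk(M)$ and $l'$ loops. The map $\crem^*$ is a linear automorphism of each nef cone. So by Proposition~\ref{prop:BEST}, the second claim is the first one for $M^*$.
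\end{proof}

\begin{example}
Let $M$ be the loopless matroid of rank two on $\{0,1,2,3\}$ whose only parallel pair is $\{0,1\}$, and let $k=1$. As noted in \cite[Ex.~3.11]{Stastny}, the cones $(01,2,3)$ and $(0,1,23)$ share a facet, but balancing at this facet does not relate their weights. For $B=\{0,2\}$, the fundamental circuits of $1$ and $3$ meet in $0$, and the proof produces the moves
\[
    (01,2,3)\to(2,01,3)\to(2,03,1)\to(0,23,1)\to(0,1,23).
\]
They reorder $B$, exchange $1$ with $3$, restore the order of $B$, and shift a loop.
\end{example}

Listing the types for an arbitrary matroid gives a more precise statement.

\begin{corollary} \label{cor:face}
Let $C_1,\dots,C_s$ be the components of $M$ with more than one element, and let $0\leq k\leq\crk(M)-l$. The smallest face of $\Nef^k(\uX_E)$ containing $c_k(\umcQ_M)$ is simplicial. Its rays correspond bijectively to the integer vectors $(k_1,\dots,k_s)$ with
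\[
    0\leq k_j\leq\crk(M|C_j)\quad\text{and}\quad k_1+\dots+k_s=k.
\]
\end{corollary}

\begin{proof}
Since $|D\cap C_j|=\crk(M|C_j)$, these are the vectors $(|K\cap C_j|)_j$ for the $k$-subsets $K$ of $D$. Now apply Propositions~\ref{prop:local} and~\ref{prop:classes} as above.
\end{proof}

For $k=1$ there are $s$ such vectors, and for $k=\crk(M)-l$ there is one. This recovers the results on rank functions and on Bergman classes quoted in the introduction.

\section{Extension to the stellahedral variety} \label{sec:stella}

The \textit{stellahedral variety} $X_E$ is the toric variety of the following smooth complete fan in $\RR^E$, see \cite{BHMPW,EHL}. Its cones are indexed by triples $(I,Z,\pi)$, where $I$ and $Z$ are disjoint subsets of $E$ and $\pi=(A_1,\dots,A_m)$ is an ordered partition of $E\sm(I\cup Z)$. Each of the three entries may be empty. The rays of this cone are generated by
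\[
    \ee_{\{i\}}\quad(i\in I)\qquad\text{and}\qquad-\ee_{A_j\cup\dots\cup A_m}\quad(1\leq j\leq m).
\]
In the cited papers, the triple is recorded as the pair formed by $I$ and the flag of sets $I\cup Z\cup A_1\cup\dots\cup A_j$ with $0\leq j<m$. We call the triple \textit{admissible} if $Z\subset\cl(I)$ and $\pi$ is admissible for $M/(I\cup Z)$.

\begin{proposition}[{\cite[Prop.~5.9]{EHL}}] \label{prop:EHL}
The Minkowski weight of $c_k(\mcQ_M)$ is the indicator function of the set of admissible triples of codimension $k$.
\end{proposition}

\begin{mainthmm}
Let $M$ be loopless and $1\leq k<\crk(M)$. Then $c_k(\mcQ_M)$ spans an extremal ray of $\Nef^k(X_E)$ if and only if $M$ is connected up to loops and coloops.
\end{mainthmm}

As in \cite[Sec.~4]{Stastny}, we use the balancing condition to empty the set $I$. The type then shows that no two classes of Section~\ref{sec:main} are merged.

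\begin{proof}
Let $w$ be a function supported on the admissible triples of codimension $k$, and let $\tau=(I,Z,\pi)$ have codimension $k+1$. The quotient of $\QQ^E$ by the span of $\tau$ is $\QQ^Z\oplus\bigoplus_i\QQ^{A_i}/\QQ\ee_{A_i}$. A cone having $\tau$ as a facet either comes from splitting a block of $\pi$ or is one of
\[
    \tau_z=(I+z,Z-z,\pi)\quad(z\in Z),\qquad
    \tau^Y=(I,Z\sm Y,(Y,\pi))\quad(\emptyset\neq Y\subset Z).
\]
The new ray generators of $\tau_z$ and $\tau^Y$ have images $\ee_{\{z\}}$ and $-\ee_Y$. So balancing at $\tau$ consists of the conditions \eqref{eq:balancing} for the blocks of $\pi$ and the equations
\begin{equation} \label{eq:stella}
    w(\tau_z)=\sum_{Y\ni z}w(\tau^Y)\qquad(z\in Z).
\end{equation}
By Proposition~\ref{prop:local} for the matroids $M/(I\cup Z)$, the conditions of the first kind say that $w$ is invariant under moves in the third entry.

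Both sides of \eqref{eq:stella} vanish unless $\pi$ is admissible for $M/(I\cup Z)$. Assume that it is, and put $N=(M/I)|Z$. Then $\tau_z$ is admissible if and only if $z$ spans $N$. The triple $\tau^Y$ is admissible if and only if either $\rk(N)=0$ and $|Y|=1$, or $\rk(N)=1$ and $Y$ is the set of non-loops of $N$. So the sum in \eqref{eq:stella} involves exactly one admissible triple $\tau^Y$ if $\tau_z$ is admissible, and none otherwise. In the first case we allow the replacement of $\tau_z$ by this $\tau^Y$, and its inverse, as additional moves. Then $w$ is balanced if and only if it is invariant under all moves.

The additional moves remove the elements of $I$ one at a time. Once $I$ is empty, so is $Z$, because $M$ is loopless. Hence every equivalence class contains a triple $(\emptyset,\emptyset,\pi)$ with $\pi\in\mcA^k$. For each component $C$ of $M$, the number
\[
    |C\sm I|-\#\{\text{blocks of $\pi$ contained in }C\}
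\]
is preserved by the old moves as before. It is also preserved by the additional ones, which trade an element of $I$ for a block in the same component. For $I=Z=\emptyset$ it equals $t_C(\pi)$. By Proposition~\ref{prop:classes}, the classes of admissible triples thus correspond bijectively to the classes in $\mcA^k$. In view of \eqref{eq:face} and Proposition~\ref{prop:EHL}, the smallest faces containing $c_k(\mcQ_M)$ and $c_k(\umcQ_M)$ have the same dimension, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Future directions}

Stastny \cite[Sec.~5]{Stastny} asks which products of tautological Chern classes are extremal. Our argument does not answer this. It depends on the fact that, on the support of a single Chern class, balancing reduces to equalities between pairs of weights. Still, it was easier here to describe the whole face than to study extremality alone, which suggests the following variant.

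\begin{question}
Let $M$ and $M'$ be matroids on $E$. Is there a combinatorial formula for the dimension of the smallest face of $\Nef^{j+k}(\uX_E)$ containing $c_j(\umcQ_M)\,c_k(\umcQ_{M'})$?
\end{question}

\begin{thebibliography}{BHMPW22}

\bibitem[BEST23]{BEST}
A.~Berget, C.~Eur, H.~Spink, and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023), 951--1039.

\bibitem[Bj\"o92]{Bjorner}
A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, Matroid Applications, Cambridge Univ. Press, 1992, pp.~226--283.

\bibitem[BHMPW22]{BHMPW}
T.~Braden, J.~Huh, J.~Matherne, N.~Proudfoot, and B.~Wang, \emph{A semi-small decomposition of the Chow ring of a matroid}, Adv. Math. \textbf{409} (2022), 108646.

\bibitem[EHL23]{EHL}
C.~Eur, J.~Huh, and M.~Larson, \emph{Stellahedral geometry of matroids}, Forum Math. Pi \textbf{11} (2023), e24.

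\bibitem[FR13]{FR}
G.~Fran\c{c}ois and J.~Rau, \emph{The diagonal of tropical matroid varieties and cycle intersections}, Collect. Math. \textbf{64} (2013), 185--210, arXiv:1012.3260.

\bibitem[FMSS95]{FMSS}
W.~Fulton, R.~MacPherson, F.~Sottile, and B.~Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. \textbf{4} (1995), 181--193.

\bibitem[FS97]{FS}
W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997), 335--353.

\bibitem[Huh18]{Huh}
J.~Huh, \emph{Tropical geometry of matroids}, Current Developments in Mathematics 2016, Int. Press, 2018, pp.~1--46.

\bibitem[Kro77]{Krogdahl}
S.~Krogdahl, \emph{The dependence graph for bases in matroids}, Discrete Math. \textbf{19} (1977), 47--59.

\bibitem[Ngu78]{Nguyen}
H.~Q. Nguyen, \emph{Semimodular functions and combinatorial geometries}, Trans. Amer. Math. Soc. \textbf{238} (1978), 355--383.

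\bibitem[Oxl11]{Oxley}
J.~Oxley, \emph{Matroid theory}, second ed., Oxford Univ. Press, 2011.

\bibitem[Sta26]{Stastny}
C.~Stastny, \emph{Extremality of tautological classes of matroids in nef cones}, preprint, 2026, arXiv:2606.01278.

\end{thebibliography}

\end{document}
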